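\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\newcommand{\Ric}{\mathrm{Ric}^{\sharp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\pt}{/\!/}
\newcommand{\meq}{\stackrel{m}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bfseries Derivatives of Feynman-Kac semigroups\\ from a single exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

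\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Thompson's local Bismut-type formulae for the gradient and Hessian of a Feynman-Kac semigroup on a complete Riemannian manifold. Both are coefficients of one Feynman-Kac-Girsanov identity, written with two parameters whose squares are zero. The only geometric input is the Ricci identity. The same argument yields a corrected formula for the generator.
\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold, $\nabla$ its Levi-Civita connection and $L=\frac12\Delta+Z$, where $Z$ is a smooth vector field. We write $x_t$ for the $L$-diffusion issued from $x_0$, $\zeta$ for its lifetime, $\pt_t$ for parallel transport along its paths and $B_t$ for the Brownian motion in $T_{x_0}M$ which drives it. Given a bounded measurable function $f$ and a smooth potential $V$ on $[0,\infty)\times M$, bounded below, the Feynman-Kac semigroup at time $T>0$ is
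\[
P^V_Tf(x_0)=\E[F],\qquad F:=\V_Tf(x_T)\mathbf 1_{\{T<\zeta\}},\qquad \V_t:=e^{-\int_0^tV_{T-s}(x_s)\dd s}.
\]
Thompson \cite{Thompson} expressed the gradient and Hessian of $P^V_Tf$ as expectations of $F$ times explicit weights, with no assumption on the curvature or on the growth of the derivatives of $V$. The purpose of this article is to give a short, self-contained proof of these formulae.

The weights involve the damped parallel transport $W_t$ and its second-order analogue $W'_t$, both recalled below. They also involve two processes $k$ and $l$ in $T_{x_0}M$, which start at $v$ and $w$ and are steered to zero by the time $x_t$ leaves a relatively compact domain. Put
\begin{equation}\label{eq:IJK}
\begin{split}
I_t&:=\int_0^t\langle W_s\dot k_s,\pt_s\dd B_s\rangle+\int_0^t dV_{T-s}(W_sk_s)\,\dd s,\\
J_t&:=\int_0^t\langle W_s\dot l_s,\pt_s\dd B_s\rangle+\int_0^t dV_{T-s}(W_sl_s)\,\dd s,\\
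K_t&:=\int_0^t\langle W'_s(\dot k_s,l_s)+W'_s(k_s,\dot l_s),\pt_s\dd B_s\rangle\\
&\qquad+\int_0^t\big(\nabla dV_{T-s}(W_sk_s,W_sl_s)+dV_{T-s}(W'_s(k_s,l_s))\big)\dd s,
\end{split}
\end{equation}
so that $[I,J]_t=\int_0^t\langle W_s\dot k_s,W_s\dot l_s\rangle\dd s$. Theorem \ref{thm:main} asserts that
\begin{equation}\label{eq:main}
(dP^V_Tf)(v)=-\E[FI_T],\qquad (\nabla dP^V_Tf)(v,w)=\E\big[F\,(I_TJ_T-[I,J]_T-K_T)\big].
\end{equation}
If $l$ stays at $w$ until $k$ has vanished, the bracket is zero and we recover the formulae of \cite[Theorems 2.2 and 2.8]{Thompson}; see Corollary \ref{cor:thompson}. Theorem numbers in \cite{Thompson} refer to its arXiv version.

The proof starts from the observation that the weights in \eqref{eq:main} are coefficients of
\begin{equation}\label{eq:Phi}
\Phi_t:=e^{-\epsilon I_t-\eta J_t-\epsilon\eta(K_t+[I,J]_t)}=1-\epsilon I_t-\eta J_t+\epsilon\eta\,(I_tJ_t-[I,J]_t-K_t),
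\end{equation}
computed in the four-dimensional commutative algebra $\A:=\mathbb R[\epsilon,\eta]/(\epsilon^2,\eta^2)$. We replace evaluation at $x_t$ by a Taylor expansion about $x_t$ with values in $\A$. This expansion is multiplicative, and it obeys It\^o's formula for $L$ up to a Girsanov drift. The usual two-line proof of the Feynman-Kac-Girsanov formula therefore applies to it, and the exponential it produces is $\V_t\Phi_t$.

Martingale proofs of first and second derivative formulae go back to Elworthy and Li \cite{EL}. The localization by $k$ is due to Thalmaier \cite{Thalmaier}, and was carried to the Hessian, for $Z=0$ and $V=0$, by Arnaudon, Plank and Thalmaier \cite{APT}. For the process $W'$ see also \cite{Li}. In \cite{Thompson} the relevant local martingale is assembled from several auxiliary ones. The terms coupling $dV$ to the gradient of the semigroup are then removed by using the gradient formula at intermediate times and a stochastic Fubini theorem. The closest later proof is that of Chen, Cheng and Thalmaier \cite{CCT}, for a variant with one test process and $Z=0$, $V=0$; see also \cite{CTW}. It starts from the basic local martingale of \cite{Thompson} and corrects it through a chain of integrations by parts. Here all of these steps are replaced by one use of the product rule, and the potential needs no separate treatment.

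The idea of compensating a variation of the paths by a Girsanov density is Bismut's \cite{Bismut}. It was taken to higher order in \cite{Norris,Stroock,CLW}. Multiplicative maps from smooth functions to algebras such as $\A$ are Weil's near points \cite{Weil}. What we add is the combination of the two ideas. Over $\A$ there is no perturbed diffusion to construct, no change of measure to justify and no derivative to pass through an expectation.

Subsection \ref{ss:prelim} contains two elementary lemmas, and Subsection \ref{ss:hess} proves \eqref{eq:main}. In Subsection \ref{ss:gen}, which is not needed for \eqref{eq:main}, we apply the method to $LP^V_Tf$. The result corrects the formula printed in \cite[Theorem 2.6]{Thompson}; see Remark \ref{rem:sign}. We do not revisit the estimates which \cite{Thompson} deduces from its formulae.

\section{Local Formulae}

Throughout, $d$ is the exterior derivative, $\dd$ the It\^o differential and $\DD:=\pt_t\,\dd\,\pt_t^{-1}$ its covariant version. The symbol $\meq$ means that two differentials agree up to that of a local martingale. Set
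\[
u(t,x):=P^V_{T-t}f(x),\qquad \hat V(t,x):=V_{T-t}(x),\qquad \cL:=\partial_t+\tfrac12\tr\nabla^2+\nabla_Z.
\]
As in \cite{Thompson}, we take as known that $u$ is smooth on $[0,T)\times M$ with $\cL u=\hat Vu$, and that the strong Markov property gives
\begin{equation}\label{eq:markov}
\E[F\,|\,\mathcal F_\rho]=\V_\rho\,u(\rho,x_\rho)
\end{equation}
for stopping times $\rho<\zeta\wedge T$. We also use It\^o's formula for a smooth time-dependent tensor field $\alpha$, namely $\DD\alpha=\nabla_{\pt\dd B}\alpha+\cL\alpha\,\dd t$ along $(t,x_t)$. This is the ordinary It\^o formula on the orthonormal frame bundle (see \cite{Hsu}).

\subsection{Preliminaries}\label{ss:prelim}

Our curvature conventions are $R(a,b)=\nabla^2_{a,b}-\nabla^2_{b,a}$ and $\Ric a=R(a,e_i)e_i$, where repeated indices are summed over an orthonormal basis. Put $\Ric_Z:=\Ric-2\nabla Z$ and
\[
d^\star R(a):=-(\nabla_{e_i}R)(e_i,a),\qquad
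\Theta(a,b):=R(Z,a)b-\tfrac12d^\star R(a)b-\tfrac12(\nabla_a\Ric_Z)b.
\]
The processes $W$ and $W'$ of \cite{Thompson} are defined\footnote{The trace above is the definition of $d^\star R$ in \cite{Thompson}. The expression in terms of $\nabla\Ric$ also quoted there has, in our convention, the opposite sign. We do not use it.} by $W_0=\id$, $W'_0=0$ and
\begin{equation}\label{eq:W}
\begin{split}
\DD W_t&=-\tfrac12\Ric_ZW_t\,\dd t,\\
\DD W'_t(v,w)&=R(\pt_t\dd B_t,W_tv)W_tw+\Theta(W_tv,W_tw)\,\dd t-\tfrac12\Ric_ZW'_t(v,w)\,\dd t.
\end{split}
\end{equation}
Both lemmas below are classical. We include the proofs for completeness.

\begin{lemma}\label{lem:comm}
Suppose $\phi$ is a smooth function of $(t,x)$ and set $\cR_\phi(a,b):=\nabla d\phi(e_i,R(e_i,a)b)+d\phi(\Theta(a,b))$. Then
\begin{align}
(d\cL\phi)(a)&=(\cL d\phi)(a)-\tfrac12d\phi(\Ric_Za),\label{eq:comm1}\\
(\nabla d\cL\phi)(a,b)&=(\cL\nabla d\phi)(a,b)-\tfrac12\nabla d\phi(\Ric_Za,b)-\tfrac12\nabla d\phi(a,\Ric_Zb)+\cR_\phi(a,b).\label{eq:comm2}
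\end{align}
\end{lemma}

\begin{proof}
For any covariant tensor field $\alpha$, the Ricci identity gives
\begin{align*}
\nabla^3_{a,e_i,e_i}\alpha&=\nabla^3_{e_i,a,e_i}\alpha+R(a,e_i)\nabla_{e_i}\alpha-\nabla_{\Ric a}\alpha,\\
\nabla^3_{e_i,a,e_i}\alpha&=\nabla^3_{e_i,e_i,a}\alpha+R(a,e_i)\nabla_{e_i}\alpha+d^\star R(a)\alpha,\\
\nabla_a(\nabla_Z\alpha)&=\nabla^2_{Z,a}\alpha+R(a,Z)\alpha+\nabla_{\nabla_aZ}\alpha.
\end{align*}
Hence
\[
\nabla_a\cL\alpha=(\cL\nabla\alpha)(a)-\tfrac12\nabla_{\Ric_Za}\alpha-R(e_i,a)\nabla_{e_i}\alpha-\big(R(Z,a)-\tfrac12d^\star R(a)\big)\alpha.
\]
Curvature acts as zero on functions, so $\alpha=\phi$ gives \eqref{eq:comm1}. On a one-form it acts by $(R\alpha)(b)=-\alpha(Rb)$. Differentiating \eqref{eq:comm1} and inserting the case $\alpha=d\phi$ gives \eqref{eq:comm2}.
\end{proof}

From now on, tensors and brackets of semimartingales are extended $\A$-multilinearly.

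\begin{lemma}\label{lem:exp}
Suppose $Q$, $\Lambda$ and $m$ are continuous $\A$-valued semimartingales, with $\Lambda$ of finite variation and $m$ a local martingale. If $\dd Q\meq Q\,\dd\Lambda+\dd[Q,m]$ then $e^{-\Lambda-m-\frac12[m,m]}Q$ is a local martingale.
\end{lemma}

\begin{proof}
Call the exponential $\mathcal E$. Since $\A$ is commutative, It\^o's formula reads $\dd\mathcal E=-\mathcal E(\dd\Lambda+\dd m)$, as for real processes. Thus $\dd(\mathcal EQ)=\mathcal E(\dd Q-Q\,\dd\Lambda-Q\,\dd m-\dd[Q,m])\meq0$.
\end{proof}

\subsection{Gradient and Hessian}\label{ss:hess}

Let $\tau$ be the exit time of $x_t$ from a relatively compact open set $D\ni x_0$. Call a process $k$ on $[0,T]$ \emph{admissible} if it is bounded and adapted, has absolutely continuous paths, vanishes on $[\tau\wedge T,T]$ and satisfies $\E\int_0^T|\dot k_s|^2\dd s<\infty$.

Take admissible $T_{x_0}M$-valued processes $k$ and $l$, with $k_0=v$ and $l_0=w$. The integrands in \eqref{eq:IJK} vanish after $\tau\wedge T$, so $I$, $J$ and $K$ are defined on $[0,T]$ even if the diffusion explodes. Set
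\[
a:=Wk,\qquad b:=Wl,\qquad \xi:=\epsilon a+\eta b+\epsilon\eta\,W'(k,l).
\]
For a smooth function $\phi$ on $[0,T)\times M$ define
\[
X_t\phi:=\phi+d\phi(\xi_t)+\epsilon\eta\,\nabla d\phi(a_t,b_t),
\]
with $\phi$ and its derivatives evaluated at $(t,x_t)$. This is the Taylor expansion of $\phi\circ\exp_{x_t}$ at the nilpotent vector $\xi_t$. By the Leibniz rule,
\begin{equation}\label{eq:mult}
X_t(\phi\psi)=X_t\phi\cdot X_t\psi.
\end{equation}

\begin{lemma}\label{lem:mart}
With $\Phi$ given by \eqref{eq:Phi}, the process $N_t:=\V_t\Phi_tX_tu$ is a local martingale on $[0,\zeta\wedge T)$.
\end{lemma}

\begin{proof}
Put $\theta:=\epsilon W\dot k+\eta W\dot l+\epsilon\eta\,(W'(\dot k,l)+W'(k,\dot l))$ and $m_t:=\int_0^t\langle\theta_s,\pt_s\dd B_s\rangle$. By \eqref{eq:W},
\[
\DD\xi=(\theta-\tfrac12\Ric_Z\xi)\,\dd t+\epsilon\eta\,\big(R(\pt\dd B,a)b+\Theta(a,b)\,\dd t\big).
\]
It\^o's formula and Lemma \ref{lem:comm} therefore give $\dd\phi\meq\cL\phi\,\dd t$ and
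\begin{align*}
\dd\big(d\phi(\xi)\big)&\meq\big((d\cL\phi)(\xi)+d\phi(\theta)+\epsilon\eta\,\cR_\phi(a,b)\big)\dd t,\\
\dd\big(\nabla d\phi(a,b)\big)&\meq\big((\nabla d\cL\phi)(a,b)+\nabla d\phi(W\dot k,b)+\nabla d\phi(a,W\dot l)-\cR_\phi(a,b)\big)\dd t.
\end{align*}
In the first line, the term $\nabla d\phi(e_i,R(e_i,a)b)$ of $\cR_\phi$ comes from the bracket of $\nabla_{\pt\dd B}d\phi$ with $R(\pt\dd B,a)b$. In $\dd(X\phi)$ the two occurrences of $\cR_\phi$ cancel. Since $\nabla d\phi$ is symmetric, what remains is
\[
\dd(X\phi)\meq\big(X(\cL\phi)+d\phi(\theta)+\nabla d\phi(\theta,\xi)\big)\dd t.
\]
Up to a multiple of $\epsilon\eta$, the martingale part of $\dd(X\phi)$ is $d\phi(\pt\dd B)+\nabla d\phi(\pt\dd B,\xi)$. As $\epsilon\eta\,\theta=0$, the last display says precisely that
\[
\dd(X\phi)\meq X(\cL\phi)\,\dd t+\dd[X\phi,m].
\]
Now take $\phi=u$. By \eqref{eq:mult} we have $X(\cL u)=X\hat V\cdot Xu$, so Lemma \ref{lem:exp} applies with $Q=Xu$ and $\Lambda_t=\int_0^tX_s\hat V\,\dd s$. Its exponential is $\V\Phi$, because
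\[
\Lambda+m=-\log\V+\epsilon I+\eta J+\epsilon\eta K,\qquad \tfrac12[m,m]=\epsilon\eta\,[I,J].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $f$ is bounded and measurable, $V$ is smooth and bounded below, and $k,l$ are admissible with $k_0=v$ and $l_0=w$. Then $\Phi_T$ is integrable and
\begin{equation}\label{eq:gen}
P^V_Tf(x_0)+\epsilon\,(dP^V_Tf)(v)+\eta\,(dP^V_Tf)(w)+\epsilon\eta\,(\nabla dP^V_Tf)(v,w)=\E[F\Phi_T].
\end{equation}
In particular, both formulae in \eqref{eq:main} hold.
\end{theorem}

\begin{proof}
The left-hand side is $N_0$, so we need only justify optional stopping. Write $Y^*$ for the supremum of $|Y|$ on $[0,\tau\wedge T]$, and $C$ for deterministic constants. The variable $F$ is bounded. Since $\overline D$ is compact, $W^*$ and $(W^{-1})^*$ are bounded too. By \eqref{eq:W}, $W^{-1}W'$ is then an It\^o process with bounded coefficients up to time $\tau\wedge T$, so Doob's inequality gives $\omega:=1+(W')^*\in L^2$. Set
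\[
\gamma_s:=\Big(\int_s^T(1+|\dot k_r|^2+|\dot l_r|^2)\,\dd r\Big)^{1/2}\in L^2.
\]
By the \emph{size} of a process $Y=\int\langle h,\pt\dd B\rangle+\int g\,\dd s$ we mean $(\int_0^T(|h|^2+g^2)\dd s)^{1/2}$. By the Burkholder-Davis-Gundy inequality, the $L^p$ norm of $Y^*$ is at most $C$ times that of the size, for $p=1,2$. Now $I$ and $J$ have size at most $C\gamma_0$, $K$ has size at most $C\omega\gamma_0$, and $[I,J]^*\le C\gamma_0^2$. Thus $I^*,J^*\in L^2$ and $K^*,\Phi^*\in L^1$.

Suppose first that $k$ and $l$ vanish on $[T-\delta,T]$, where $0<\delta<T/2$, and put $\rho:=\tau\wedge(T-\delta)$. As $u$, $du$ and $\nabla du$ are bounded on $[0,T-\delta]\times\overline D$, up to time $\rho$ we have
\[
|N|\le C_\delta\,(\omega+\Phi^*)\in L^1.
\]
Here we used that $W'$ enters $Xu$ only through the coefficient of $\epsilon\eta$, so that it multiplies only the constant term of $\Phi$. Hence $N_0=\E[N_\rho]$. But $X_\rho u=u(\rho,x_\rho)$ and $\Phi_\rho=\Phi_T$, so \eqref{eq:markov} yields \eqref{eq:gen}.

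In general, apply this to $\chi k$ and $\chi l$, where $\chi$ equals $1$ on $[0,T-2\delta]$, equals $0$ on $[T-\delta,T]$ and is linear in between. Since $k_T=0$, the Cauchy-Schwarz inequality gives $|k_s|^2\le2\delta\gamma_{T-2\delta}^2$ for $s\ge T-2\delta$. Therefore
\[
\int_0^T|\dot\chi_sk_s|^2\dd s\le2\gamma_{T-2\delta}^2,
\]
and likewise for $l$. Nothing is altered before time $T-2\delta$. So the changes in $I$ and $J$ have size at most $C\gamma_{T-2\delta}$, the change in $K$ has size at most $C\omega\gamma_{T-2\delta}$, and $[I,J]_T$ changes by at most $C\gamma_{T-2\delta}^2$, with $C$ independent of $\delta$. As $\delta\downarrow0$ we have $\gamma_{T-2\delta}\to0$ in $L^2$, so the modified weights converge to $\Phi_T$ in $L^1$.
\end{proof}

The following is \cite[Theorems 2.2 and 2.8]{Thompson}. In part (ii), the domains called $D_1$ and $D_2$ there are our $D_1$ and $D$.

\begin{corollary}\label{cor:thompson}
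Suppose $f$ and $V$ are as in Theorem \ref{thm:main}, $v,w\in T_{x_0}M$, and $k$ is an admissible $\End(T_{x_0}M)$-valued process with $k_0=\id$.

\smallskip\noindent{\rm(i)} We have
\[
(dP^V_Tf)(v)=-\E\Big[F\int_0^T\langle W_s(\dot k_sv),\pt_s\dd B_s\rangle+dV_{T-s}(W_s(k_sv))\,\dd s\Big].
\]
{\rm(ii)} Let $0<S<T$ and let $\sigma$ be the exit time from an open set $D_1$ with $x_0\in D_1\subset D$. If $k_s=0$ for $s\ge\sigma\wedge S$, and $l$ is admissible and $\End(T_{x_0}M)$-valued with $l_s=\id$ for $s\le\sigma\wedge S$, then
\begin{align*}
(\nabla dP^V_Tf)(v,w)={}&-\E\Big[F\int_0^T\langle W'_s(\dot k_sv,w),\pt_s\dd B_s\rangle\Big]\\
&-\E\Big[F\int_0^T\big(\nabla dV_{T-s}(W_s(k_sv),W_sw)+dV_{T-s}(W'_s(k_sv,w))\big)\dd s\Big]\\
&+\E\Big[F\Big(\int_0^T\langle W_s(\dot l_sw),\pt_s\dd B_s\rangle+dV_{T-s}(W_s(l_sw))\,\dd s\Big)\\
&\qquad\quad\cdot\Big(\int_0^T\langle W_s(\dot k_sv),\pt_s\dd B_s\rangle+dV_{T-s}(W_s(k_sv))\,\dd s\Big)\Big].
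\end{align*}
\end{corollary}

\begin{proof}
For (i), apply \eqref{eq:main} to the processes $kv$ and $0$. For (ii), apply it to $kv$ and $lw$. Before $\sigma\wedge S$ we have $lw=w$ and $\dot l=0$, while afterwards $k=\dot k=0$. So $[I,J]=0$, the term $-\E[FK_T]$ gives the first two expectations, and $\E[FI_TJ_T]$ is the third.
\end{proof}

Theorem \ref{thm:main} also lets the two processes move at the same time. Taking them to be $kv$ and $kw$, for a single scalar process $k$, gives a formula of the type found in \cite{Stroock,CCT}, now with drift and potential.

\subsection{Generator}\label{ss:gen}

Since $(L-V_T)P^V_Tf(x_0)=-\partial_tu(0,x_0)$, we now expand in the time variable as well. Suppose $k$ and $l$ are real-valued and otherwise as in Corollary \ref{cor:thompson}(ii), so that $l\dot k=\dot k$. With $\dot V_t:=\partial_tV_t$, set
\begin{gather*}
O_t:=\int_0^t\dot k_sW_s^{-1}\pt_s\dd B_s,\qquad z:=\tfrac12\,l\,WO,\qquad \vartheta:=\tfrac12\,\dot l\,WO-\dot kZ,\\
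\Psi_t:=\int_0^t\langle\vartheta_s,\pt_s\dd B_s\rangle+\int_0^t\big(dV_{T-s}(z_s)+\dot k_sV_{T-s}(x_s)-k_s\dot V_{T-s}(x_s)\big)\dd s.
\end{gather*}
The process $O$ is taken from \cite{Thompson}, where the idea of such a formula is traced to \cite{ELforms}.

\begin{lemma}\label{lem:genmart}
The process $\V_t\,(k_t\partial_tu+du(z_t)-u\Psi_t)$ is a local martingale on $[0,\zeta\wedge T)$.
\end{lemma}

\begin{proof}
The map $\tilde X\phi:=\phi+\epsilon\,(k\,\partial_t\phi+d\phi(z))$ is multiplicative. We have
\[
\DD z=\tfrac12\dot k\,\pt\dd B+\tfrac12(\dot l\,WO-\Ric_Zz)\,\dd t,
\]
so the bracket term in $\dd(d\phi(z))$ is $\frac12\dot k\Delta\phi\,\dd t$. By It\^o's formula and \eqref{eq:comm1},
\[
\dd\big(k\,\partial_t\phi+d\phi(z)\big)\meq\big(k\,\partial_t\cL\phi+(d\cL\phi)(z)+\dot k\,\cL\phi+d\phi(\vartheta)\big)\dd t.
\]
With $m:=\epsilon\int\langle\vartheta,\pt\dd B\rangle$, this means that $\dd(\tilde X\phi)\meq(1+\epsilon\dot k)\tilde X(\cL\phi)\,\dd t+\dd[\tilde X\phi,m]$. Apply Lemma \ref{lem:exp} with $Q=\tilde Xu$ and $\Lambda=\int(1+\epsilon\dot k)\tilde X\hat V\,\dd s$. The exponential is $\V(1-\epsilon\Psi)$, and the stated process is the coefficient of $\epsilon$ in $\V(1-\epsilon\Psi)\tilde Xu$.
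\end{proof}

\begin{theorem}\label{thm:generator}
Suppose $f$ and $V$ are as in Theorem \ref{thm:main}, with $k$ and $l$ as above. Then
\[
L(P^V_Tf)(x_0)=\E\big[F\,(V_T(x_0)+\Psi_T)\big].
\]
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{thm:main}. By Doob's inequality $\omega:=1+O^*\in L^2$, and $\Psi$ has size at most $C\omega\gamma_0$, so $\Psi^*\in L^1$. Let $2\delta<T-S$. If $l$ vanishes on $[T-\delta,T]$, the local martingale of Lemma \ref{lem:genmart} is dominated up to time $\rho=\tau\wedge(T-\delta)$ by $C_\delta(\omega+\Psi^*)$. It starts at $\partial_tu(0,x_0)$ and ends at $-\V_\rho u(\rho,x_\rho)\Psi_T$. By \eqref{eq:markov} we obtain $-\partial_tu(0,x_0)=\E[F\Psi_T]$, which is the claim. In general, replace $l$ by $\chi l$. The resulting change in $\Psi$ has size at most $C\omega\gamma_{T-2\delta}$, which tends to zero in $L^1$.
\end{proof}

\begin{remark}\label{rem:sign}
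The formula printed in \cite[Theorem 2.6]{Thompson} differs from Theorem \ref{thm:generator} in the terms containing $V$ and in the sign of the term containing $Z$. It cannot hold as printed. Indeed, take $M=\mathbb R$, $Z=\partial_x$ and $V=0$. Its right-hand side then exceeds ours by $2\,\E[F\int_0^T\dot k_s\dd B_s]$. By Corollary \ref{cor:thompson}{\rm(i)} this equals $-2(P^V_Tf)'(x_0)$, which is non-zero for $f=\mathbf 1_{(0,\infty)}$. When $Z=0$ and $V=0$ the two formulae agree.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{APT} M. Arnaudon, H. Plank and A. Thalmaier, A Bismut type formula for the Hessian of heat semigroups, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 661--666.

\bibitem{Bismut} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus}, Birkh\"auser, 1984.

\bibitem{CCT} Q.-Q. Chen, L.-J. Cheng and A. Thalmaier, Bismut-Stroock Hessian formulas and local Hessian estimates for heat semigroups and harmonic functions on Riemannian manifolds, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023); arXiv:2110.05131.

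\bibitem{CLW} X. Chen, X.-M. Li and B. Wu, Logarithmic heat kernel estimates without curvature restrictions, \emph{Ann. Probab.} 51 (2023); arXiv:2106.02746.

\bibitem{CTW} L.-J. Cheng, A. Thalmaier and F.-Y. Wang, Second order Bismut formulae and applications to Neumann semigroups on manifolds, arXiv:2210.09607.

\bibitem{EL} K. D. Elworthy and X.-M. Li, Formulae for the derivatives of heat semigroups, \emph{J. Funct. Anal.} 125 (1994), 252--286.

\bibitem{ELforms} K. D. Elworthy and X.-M. Li, Bismut type formulae for differential forms, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 87--92.

\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem{Li} X.-M. Li, Hessian formulas and estimates for parabolic Schr\"odinger operators, arXiv:1610.09538.

\bibitem{Norris} J. R. Norris, Path integral formulae for heat kernels and their derivatives, \emph{Probab. Theory Related Fields} 94 (1993), 525--541.

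\bibitem{Stroock} D. W. Stroock, An estimate on the Hessian of the heat kernel, in \emph{It\^o's Stochastic Calculus and Probability Theory}, Springer, 1996, 355--371.

\bibitem{Thalmaier} A. Thalmaier, On the differentiation of heat semigroups and Poisson integrals, \emph{Stochastics Stochastics Rep.} 61 (1997), 297--321.

\bibitem{Thompson} J. Thompson, Derivatives of Feynman-Kac semigroups, \emph{J. Theoret. Probab.} 32 (2019), 950--973; arXiv:1611.04373.

\bibitem{Weil} A. Weil, Th\'eorie des points proches sur les vari\'et\'es diff\'erentiables, in \emph{G\'eom\'etrie diff\'erentielle (Strasbourg, 1953)}, CNRS, 1953, 111--117.

\end{thebibliography}

\end{document}
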